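\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\begin{document}
\title[Exact Sobolev range for the Hall-MHD equations]{The exact Sobolev range of local well-posedness for the Hall-MHD equations with fractional magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Wan and Wu proved that the inviscid Hall-MHD equations with magnetic diffusion $(-\Delta)^\alpha$, $\alpha>\frac12$, have a unique local solution when the velocity and the magnetic field both lie in $H^s(\R^d)$, $s>1+\frac d2$. For $d=2,3$, every $\alpha>\frac12$ and every $s>1+\frac d2$, we find all real $r$ for which the equations are locally well-posed in $H^s\times H^r$. When $\frac12<\alpha\le1$, this happens if and only if $|s-r|\le1$ and $r\ge 2+\frac d2-2\alpha$. Large magnetic fields of scaling-critical regularity are therefore allowed. The two regularities may differ by a full derivative, whereas without the Hall term they cannot differ by more than $2\alpha-1$. The exact range is also found for $\alpha>1$. Outside the range we prove either generic nonexistence or norm inflation at the origin.
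\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the inviscid Hall-magnetohydrodynamics (Hall-MHD) system
\begin{equation}\label{HMHD}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\partial_t B+u\cdot\nabla B+\nabla\times((\nabla\times B)\times B)+(-\Delta)^\alpha B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0),
\end{array}
\right.
\end{equation}
on $\R^d$, $d=2,3$. The velocity $u$ and the magnetic field $B$ take values in $\R^3$, and for $d=2$ they are independent of $x_3$. We write $\Lambda=(-\Delta)^{1/2}$, $\kappa=2\alpha$ and $J=\nabla\times B$. In terms of the Leray projection $\PP$, the system reads
\begin{equation}\label{proj}
\begin{aligned}
\partial_tu&=\PP\nabla\cdot(B\otimes B-u\otimes u),\\
\partial_tB+\Lambda^\kappa B&=\nabla\times(u\times B)-\cH(B),\qquad \cH(B)=\nabla\times\nabla\cdot(B\otimes B).
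\end{aligned}
\end{equation}
Let $X^{s,r}$ be the space of divergence-free pairs in $H^s\times H^r$. A \emph{solution} is a divergence-free pair in $L^2([0,T]\times\R^d)$ that is weakly continuous in time in some Sobolev space and satisfies \eqref{proj} in the sense of distributions.

\vskip .1in
A derivation of the Hall-MHD system can be found in \cite{ADFL}, and its local theory for $\alpha=1$ begins with Chae, Degond and Liu \cite{CDL}. Chae, Wan and Wu \cite{CWW} proved the following.
\begin{quote}
Let $\alpha>\frac12$ and $\sigma>1+\frac d2$. Each datum in $X^{\sigma,\sigma}$ launches a unique solution in $L^\infty([0,T];X^{\sigma,\sigma})$, with $T>0$ depending only on the norm of the datum. This solution is continuous in $X^{\sigma',\sigma'}$ for all $\sigma'<\sigma$.
\end{quote}
For $\alpha<\frac12$, Jeong and Oh \cite{JO} proved ill-posedness on domains with a periodic direction.

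Lower regularity has been reached for related systems. The relevant index is
$$
r_c=2+\frac d2-2\alpha ,
$$
for which the $\dot H^{r_c}$ norm is invariant under the scaling of the electron MHD equation $\partial_tB+\Lambda^\kappa B+\cH(B)=0$. With a viscous term $\Delta u$ added, Dai \cite{Dai1} obtained local solutions in $X^{\sigma,\sigma}$ for $\sigma>r_c$. For the viscous system with $\alpha=1$, see also \cite{Dai2} for unequal exponents and Danchin and Tan \cite{DT} for critical spaces. C.~Wu \cite{Wu} treated a family of generalized electron MHD equations in critical Sobolev spaces. For the genuine Hall term, the main theorem there covers $1<\alpha<\frac54$.

In the negative direction, norm inflation for electron MHD with $d=2$ is studied in \cite{Dai3,YZ}. Zhu \cite{Zhu} proved norm inflation for Hall-MHD in $X^{r-1,r}(\R^3)$, $1<r<r_c$. There the velocity is below the Lipschitz threshold, and its large gradient drives the growth.

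\vskip .1in
The question addressed here is which spaces $X^{s,r}$ can replace $X^{\sigma,\sigma}$ in the theorem of \cite{CWW}. To see the difficulty, linearize \eqref{proj} at a constant field $\bar B$:
$$
\partial_tu=\bar B\cdot\nabla b,\qquad
\partial_tb+\Lambda^\kappa b+\bar B\cdot\nabla(\nabla\times b)=\bar B\cdot\nabla u .
$$
The two terms on the right cancel in an energy estimate if $u$ and $b$ are measured in the same norm. For $s\ne r$ this cancellation is lost. Each term then costs one derivative, while the diffusion returns $2\alpha$. This suggests the restriction $|s-r|\le2\alpha-1$, which leaves almost no room when $\alpha$ is near $\frac12$. Together with $s>1+\frac d2$, it would also exclude $r=r_c$.

Without the Hall term this restriction is necessary (Remark \ref{noHall}). With the Hall term, the correct bound on $|s-r|$ turns out to be
$$
\gamma=\max\{1,2\alpha-1\}.
$$

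\begin{define}
Let $\alpha>\frac12$. A pair $(s,r)$ is admissible if $s>1+\frac d2$, $|s-r|\le\gamma$, and
$$
\begin{cases}
r\ge r_c&\text{when }\alpha\le1,\\[2pt]
s\le 2r+2\alpha-1-\frac d2\ \text{ and }\ (s,r)\ne(\frac d2+2\alpha-1,\frac d2)&\text{when }\alpha>1.
\end{cases}
$$
\end{define}

\begin{thm}\label{main}
Let $d\in\{2,3\}$ and $\alpha>\frac12$, and let $(s,r)$ be admissible. Every point of $X^{s,r}$ has a neighborhood $\cU$ and a time $T_0>0$ such that each datum in $\cU$ launches a solution
$$
(u,B)\in C([0,T_0];X^{s,r})
$$
of \eqref{HMHD}. The solution map $\cU\to C([0,T_0];X^{s,r})$ is continuous, and data in $H^\infty$ give solutions in $C([0,T_0];H^\infty)$. If $r>r_c$, then $\cU$ can be any ball centered at the origin, and $T_0$ depends only on its radius.

If $r>\frac d2$, which is always the case for $\alpha\le1$, the solution is unique in $L^\infty([0,T_0];X^{s,r})$. If $r\le\frac d2$, then $B\in L^2([0,T_0];H^\sigma)$ for some $\sigma>1+\frac d2$, and uniqueness holds among the solutions in $L^\infty([0,T_0];X^{s,r})$ with this property.
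\end{thm}

The case $s=r$ is the theorem of \cite{CWW}, with strong continuity in time and continuous dependence added. Our second theorem says that no other value of $r$ is possible. By an \emph{energy solution} we mean a solution with $\|(u,B)(t)\|_{L^2}\le\|(u_0,B_0)\|_{L^2}<\infty$ for all $t$. Every $H^\infty$ solution is an energy solution.

\begin{thm}\label{ill}
Let $d\in\{2,3\}$, $\alpha>\frac12$, $s>1+\frac d2$ and $r\in\R$. Suppose that $(s,r)$ is not admissible.
\begin{enumerate}
\item[(a)] If $r>\frac d2$ and $|s-r|>\gamma$, then the data that admit a solution in $L^\infty([0,T];X^{s,r})$ for some $T>0$ form a meagre subset of $X^{s,r}$.
\item[(b)] In all other cases, for every $\ep>0$ there are $T\in(0,\ep)$ and a divergence-free Schwartz field $B_0$ with $\|B_0\|_{H^r}<\ep$ such that every energy solution on $[0,T]$ with data $(0,B_0)$ satisfies
$$
\sup_{0\le t\le T}\|(u,B)(t)\|_{H^s\times H^r}>\ep^{-1}.
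$$
\end{enumerate}
\end{thm}

Thus, for $s>1+\frac d2$, the conclusion of Theorem \ref{main} holds if and only if $(s,r)$ is admissible. The restriction on $s$ comes from the Euler equations, which are the case $B=0$. They are ill-posed in $H^s$ for $s=1+\frac d2$ \cite{BL}, for $0<s<\frac52$ when $d=3$ \cite{Luo}, and for $1<s<2$ when $d=2$ \cite{CMO}. We do not consider $s\le1+\frac d2$ further.

\vskip .1in
For $\alpha\le1$, the proof of Theorem \ref{main} replaces $(u,B)$ at high frequencies by
$$
V=u+\operatorname{curl}^{-1}B,\qquad W=B-\operatorname{curl}^{-1}u .
$$
The Hall term cancels $B\cdot\nabla B$ in the equation for $V$ and absorbs $B\cdot\nabla u$ in the equation for $W$. The leading coupling that remains is linear and of order $2\alpha-1$, so the diffusion leaves exactly one derivative to spare.

The curls of these unknowns are classical. The field $\nabla\times V$ is the magneto-vorticity, used for instance in \cite{CW}, and $-\nabla\times W$ is the electron velocity, used in \cite{DT}. The dyadic commutator treatment of the Hall term comes from \cite{CWW}, and we use frequency weights in the manner of Koch and Tzvetkov \cite{KT}. The norm inflation for $\frac d2<r<r_c$ combines the degenerating wave packets of \cite{JO} with a rescaling in the spirit of \cite{CCT} and a relative energy estimate.

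Section \ref{sec:bound} contains the a priori bound and Section \ref{sec:exist} completes the proof of Theorem \ref{main}. Sections \ref{sec:non} and \ref{sec:infl} prove the two parts of Theorem \ref{ill}. The Littlewood--Paley tools are collected in an appendix.

\section{Local a priori bound}\label{sec:bound}

Fix an admissible pair $(s,r)$. The operators $\Delta_j$ and $S_j$ are defined in the appendix. We write $f_j=\Delta_jf$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$. A \emph{weight of ratio $L$} is a sequence $a=(a_j)_{j\ge-1}$ with $a_{-1}=1$ and $a_j\le a_{j+1}\le La_j$. Given such a weight and $T\le1$, set
\begin{equation}\label{norms}
\|f\|_{H^\sigma_a}=\big\|a_j2^{j\sigma}\|f_j\|_2\big\|_{\ell^2},\qquad
\|f\|_{p,\sigma}=\big\|a_j2^{j\sigma}\|f_j\|_{L^p(0,T;L^2)}\big\|_{\ell^2}.
\end{equation}
We define
$$
\rho=\begin{cases}s+\kappa-1,&\kappa\le2,\\ s+1+\theta,&\kappa>2,\end{cases}
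\qquad\text{where}\quad
\theta=\begin{cases}\max\{\frac d2-r,0\},&r\ne\frac d2,\\ \frac d2+\kappa-1-s,&r=\frac d2.\end{cases}
$$
Admissibility gives $s<\rho\le r+\kappa$, and $\theta>0$ if $r=\frac d2$. Put
$$
\cN_a(T)=\|u\|_{\infty,s}+\|B\|_{\infty,r}+\|B\|_{1,\rho},\qquad
D_a=\|u_0\|_{H^s_a}+\|B_0\|_{H^r_a}.
$$
For the weight $a\equiv1$ we write $\cN_1$ and $D_1$. A solution is called \emph{classical} if it lies in $C([0,T];H^{\sigma_*})$, where $\sigma_*=s+|r|+2\kappa+2$.

\begin{prop}\label{apriori}
For each $L\ge1$ there are $\ep_L>0$ and $C_L\ge1$ with the following property. Given $M\ge1$ and an integer $N\ge0$, there is $\tau=\tau(L,M,N)\in(0,1]$ such that any classical solution on $[0,T]$, $T\le\tau$, with
\begin{equation}\label{boot}
\cN_1(T)\le M,\qquad \sup_{t\le T}\|(1-S_N)B(t)\|_{H^{r_c}}\le\ep_L
\end{equation}
satisfies, for every weight $a$ of ratio $L$,
\begin{equation}\label{tame}
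\cN_a(T)\le C_L(1+D_1)^2D_a .
\end{equation}
\end{prop}

\begin{proof}
By truncating the weight and using monotone convergence, we may assume that $a$ is bounded. Then $\cN=\cN_a(T)$ is finite. Write $D=D_a$. Implicit constants depend only on $d,\alpha,s,r,L$, and $\delta$ denotes a small positive exponent depending only on $d,\alpha,s,r$. By \eqref{interp}, used with and without the weight,
\begin{equation}\label{small}
\|B\|_{1,s}\lesssim T^\delta\cN,\qquad \|B\|_{L^1L^\infty}\lesssim T^\delta M.
\end{equation}
The product estimate \eqref{prod} then gives
\begin{equation}\label{uB}
\|u\otimes B\|_{1,s}+\|u\otimes u\|_{1,s}\lesssim MT^\delta\cN .
\end{equation}

\vskip .1in
\noindent\textbf{The case $1<\kappa\le2$.} Here $r\ge s-1>\frac d2$, so $\|B\|_{L^\infty L^\infty}\lesssim M$. Let
$$
K=\Lambda^{-2}(1-S_0)\nabla\times,\qquad V=u+KB,\qquad W=B-Ku .
$$
The operator $K$ is a self-adjoint multiplier of order $-1$, and
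$$
\nabla\times Kf=K\nabla\times f=(1-S_0)\PP f .
$$
Since $(1+K^2)u=V-KW$ and $1+K^2\ge1$,
\begin{equation}\label{invert}
\|u_j\|_2\lesssim\|V_j\|_2+2^{-j}\|W_j\|_2,\qquad
\|B_j\|_2\lesssim\|W_j\|_2+2^{-j}\|u_j\|_2 .
\end{equation}
Because $|s-r|\le1$ and $\rho\le s+1$, we also have
\begin{equation}\label{VW}
\begin{gathered}
\|V(0)\|_{H^s_a}+\|W(0)\|_{H^r_a}\lesssim D,\qquad \|\nabla V\|_{L^\infty L^\infty}\lesssim M,\\
\|V\|_{\infty,s}+\|W\|_{\infty,r}+\|W\|_{1,\rho}\lesssim\cN,\qquad \|W\|_{1,s}\lesssim T^\delta\cN .
\end{gathered}
\end{equation}

Apply $K$ to the second equation in \eqref{proj}, add the first, and use $u\cdot\nabla u=u\cdot\nabla V-u\cdot\nabla KB$. The result is
\begin{equation}\label{Veq}
\begin{aligned}
\partial_tV+\PP(u\cdot\nabla V)&=F_V-\Lambda^\kappa KB,\\
F_V&=\PP(u\cdot\nabla KB)+(1-S_0)\PP(u\times B)+S_0\PP\nabla\cdot(B\otimes B).
\end{aligned}
\end{equation}
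Next, $\partial_tB+\Lambda^\kappa B=\nabla\times((u-J)\times B)$ and $u-J=S_0u-\nabla\times W$. Hence
\begin{equation}\label{Weq}
\begin{aligned}
&\partial_tW+\Lambda^\kappa W+\nabla\times((\nabla\times W)\times B)=F_W-\Lambda^\kappa Ku,\\
&F_W=\nabla\times(S_0u\times B)-K\PP\nabla\cdot(B\otimes B-u\otimes u).
\end{aligned}
\end{equation}

The multipliers $\nabla K$ and $S_0\nabla$ are bounded, and the proof of \eqref{uB} applies equally to $u\otimes\nabla KB$ and $S_0u\otimes B$. By \eqref{para}, $\|B\otimes B\|_{1,s}\lesssim M\|B\|_{1,s}$. Therefore
\begin{equation}\label{F1}
\|F_V\|_{1,s}+\|F_W\|_{1,s-1}\lesssim MT^\delta\cN .
\end{equation}
Since $r-1\le s$, \eqref{prod} also gives
\begin{equation}\label{F2}
\|F_W\|_{\infty,r-1}\lesssim\|S_0u\otimes B\|_{\infty,r}+\|B\otimes B\|_{\infty,r}+\|u\otimes u\|_{\infty,s}\lesssim M\cN .
\end{equation}

We turn to the Hall term in \eqref{Weq}. Set
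$$
G_j=\Delta_j((\nabla\times W)\times B)-(\nabla\times W_j)\times S_{j-3}B .
$$
The subtracted field is pointwise orthogonal to $\nabla\times W_j$. Thus
\begin{equation}\label{Wj}
\frac12\frac d{dt}\|W_j\|_2^2+\|\Lambda^\alpha W_j\|_2^2
\le C\big(2^j\|G_j\|_2+\|\Delta_jF_W\|_2+2^{j(\kappa-1)}\|u_j\|_2\big)\|W_j\|_2 .
\end{equation}
Split $B=S_NB+(1-S_N)B$ and note that $1+\frac d2-r_c=\kappa-1>0$. Bernstein's inequality, \eqref{boot} and $\|\nabla Ku\|_\infty\lesssim M$ yield
$$
\|\nabla S_{k+6}B\|_\infty+\|\nabla S_{k+6}W\|_\infty\lesssim\ep_L2^{k(\kappa-1)}+2^NM .
$$
By Lemma \ref{comm}, $2^j\|G_j\|_2\lesssim g_j+g_j'$, where
$$
g_j=\ep_L2^j\sum_{k\ge j-3}2^{k(\kappa-1)}\|(W_k,B_k)\|_2,\qquad
g_j'=2^NM\,2^j\sum_{k\ge j-3}\|(W_k,B_k)\|_2 .
$$
We use the norms \eqref{norms} for such sequences as well, with $g_j$ in place of $\|f_j\|_2$. By \eqref{young}, for $\sigma>-1$,
\begin{equation}\label{g}
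\|g\|_{p,\sigma}\lesssim\ep_L\|(W,B)\|_{p,\sigma+\kappa},\qquad
\|g'\|_{p,\sigma}\lesssim2^NM\|(W,B)\|_{p,\sigma+1}.
\end{equation}

Put $\vartheta=\ep_L+2^NMT^\delta$. We estimate the three parts of $\cN$ in turn. First apply \eqref{heat1} to \eqref{Wj} with $\sigma=s-1$, so that $\sigma+\kappa=\rho$. By \eqref{small}, \eqref{VW}, \eqref{F1} and \eqref{g},
$$
\|W\|_{\infty,s-1}+\|W\|_{1,\rho}\lesssim D+\vartheta\cN+T\|u\|_{\infty,s+\kappa-2}\lesssim D+\vartheta\cN .
$$
Since $\|Ku\|_{1,\rho}\lesssim T\cN$, it follows that
$$
\|B\|_{1,\rho}\lesssim D+\vartheta\cN .
$$
Second, apply \eqref{transport} to \eqref{Veq}. Here $\|\Lambda^\kappa KB\|_{1,s}\lesssim\|B\|_{1,\rho}$, which has just been bounded. With \eqref{invert} and \eqref{F1} we get
$$
\|u\|_{\infty,s}\lesssim\|V\|_{\infty,s}+\|W\|_{\infty,s-1}\lesssim D+\vartheta\cN .
$$
Third, apply \eqref{heat2} to \eqref{Wj} with $\sigma=r$. Take $\beta=0$ for $g$ and for the term containing $u_j$, and $\beta=\kappa-1$ for $g'$ and $F_W$. Since $r-\kappa>-1$, \eqref{g} is available, and together with \eqref{F2} it gives
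\begin{align*}
\|W\|_{\infty,r}&\lesssim D+\|g\|_{\infty,r-\kappa}+\|u\|_{\infty,r-1}
+T^{1-\frac1\kappa}\big(\|g'\|_{\infty,r-1}+\|F_W\|_{\infty,r-1}\big)\\
&\lesssim D+\vartheta\cN+\|u\|_{\infty,s}.
\end{align*}
By \eqref{invert}, $\|B\|_{\infty,r}$ obeys the same bound. Altogether $\cN\lesssim D+\vartheta\cN$. Choosing first $\ep_L$ and then $\tau$ small proves \eqref{tame}.

\vskip .1in
\noindent\textbf{The case $\kappa>2$.} Fix $0<\eta<\min\{\kappa-2,s-1-\frac d2\}$ and let $r_0=\min\{r,s-1-\eta\}$. Then $\rho\le r_0+\kappa$ and $\|S_kB\|_\infty\lesssim2^{k\theta}\|B\|_{H^{r_0}}$. By \eqref{para},
\begin{equation}\label{BB}
\|B\otimes B\|_{p,\sigma}\lesssim\|B\|_{L^\infty H^{r_0}}\|B\|_{p,\sigma+\theta}\qquad(\sigma>0).
\end{equation}
Apply \eqref{heat1} with $\sigma=r_0$ to the equation for $B$, treating the Hall term as a source. By \eqref{uB}, \eqref{BB} and \eqref{interp},
\begin{equation}\label{r0}
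\|B\|_{\infty,r_0}+\|B\|_{1,\rho}\lesssim D+\|u\otimes B\|_{1,s}+\|B\otimes B\|_{1,s+1-\eta}\lesssim D+MT^\delta\cN .
\end{equation}
For $a\equiv1$ and $M^2T^\delta\le1$, this shows that $\|B\|_{L^\infty H^{r_0}}\lesssim1+D_1$. Now \eqref{transport} and \eqref{BB} give
$$
\|u\|_{\infty,s}\lesssim D+MT\cN+(1+D_1)\|B\|_{1,\rho}\lesssim(1+D_1)(D+MT^\delta\cN).
$$

If $r=r_0$, the remaining norm $\|B\|_{\infty,r}$ is covered by \eqref{r0}. Otherwise $r>r_0>\frac d2$ and $\theta=0$. In that case write $u\times B$ componentwise as $\Pi(u,B)+\Pi'(B,u)$, as in Lemma \ref{basic}. Then
$$
\|\Pi(u,B)\|_{\infty,r}+\|B\otimes B\|_{\infty,r}\lesssim M\cN,\qquad
\|\Pi'(B,u)\|_{\infty,s}\lesssim(1+D_1)\|u\|_{\infty,s}.
$$
Use \eqref{heat2} with $\beta=\kappa-1$, $\kappa-2$ and $0$ for these three terms respectively. As $r+1-\kappa\le s$, we obtain
$$
\|B\|_{\infty,r}\lesssim D+MT^\delta\cN+(1+D_1)\|u\|_{\infty,s}.
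$$
In either case $\cN\lesssim(1+D_1)^2(D+MT^\delta\cN)$. Since $D_1\le M$, \eqref{tame} follows for small $\tau$.
\end{proof}

\section{Local existence, uniqueness and continuous dependence}\label{sec:exist}

We shall use the following observation. On any compact subset of $X^{s,r}$, the quantity $D_a$ is bounded for some weight $a$ of ratio $2$ with $a_j\to\infty$. Indeed, choose $0\le j_1<j_2<\cdots$ so that the blocks with $j\ge j_n$ contribute at most $4^{-n}$ to the norm, uniformly on the set. Then take $a_j=1$ for $j<j_1$ and $a_j=2^n$ for $j_n\le j<j_{n+1}$.

If $\alpha\ge1$, then $r+\rho\ge s+1+\frac d2>d+2$. Together with $\rho\le r+\kappa$ and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{L2Lip}
r>1+\frac d2-\alpha,\qquad \|B\|_{L^2H^{\sigma_0}}\lesssim\cN_1,\qquad \sigma_0=\frac{r+\rho}2>1+\frac d2\qquad(\alpha\ge1).
\end{equation}
In particular, $r\ge r_c$ for all admissible pairs.

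\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a common lifespan for smooth data.} Fix a point of $X^{s,r}$. Choose an unbounded weight $a^0$ of ratio $2$ and $R\ge1$ such that $D_{a^0}<R$ at this point. Set $M=2C_2(1+R)^2R$ and $a_j=\min\{a^0_j,a^0_N\}$. We have
$$
\|(1-S_N)B\|_{H^{r_c}}\le C(a_N^0)^{-1}\|B\|_{H^r_a},
$$
and we fix $N$ so that $C(a^0_N)^{-1}M\le\ep_2$. Since $a$ is bounded, $\cU=\{D_a<R\}$ is an open neighborhood of the given point. If $r>r_c$, we may instead take $a\equiv1$ and any $R\ge1$, and use the factor $2^{-N(r-r_c)}$ in place of $(a^0_N)^{-1}$. Let $T_0=\tau(2,M,N)$.

For a datum in $\cU\cap H^\infty$, the theorem of \cite{CWW} quoted in the introduction gives a classical solution on a maximal interval $[0,T^*)$. Its $H^{\sigma_*+1}$ norm is unbounded if $T^*<\infty$. The inequalities \eqref{boot}, with $L=2$, are strict at $T=0$. As long as they hold and $T\le T_0$, Proposition \ref{apriori} gives $\cN_a(T)\le M/2$, which improves both by a factor $2$. By continuity, they hold for all $T\le T_0$ with $T<T^*$.

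Now \eqref{tame} with the weight $2^{j+1}$ bounds $B$ in $H^{r+1}$ on this interval. For any $L$, the second condition in \eqref{boot} therefore holds for some larger $N$. Applying the proposition with the weight $L^{j+1}$ on finitely many consecutive subintervals, we find that every Sobolev norm stays bounded. Hence $T^*>T_0$ and the solution is in $C([0,T_0];H^\infty)$.

\vskip .1in
\emph{Step 2: differences.} Let $(u,B)$ be a solution with $\cN_1(T_0)\le M$, and let $(u',B')$ be a solution in the uniqueness class of the theorem. Then $(v,b)=(u'-u,B'-B)$ satisfies
\begin{align*}
\partial_tv+\PP(u'\cdot\nabla v+v\cdot\nabla u)&=\PP(B'\cdot\nabla b+b\cdot\nabla B),\\
\partial_tb+\Lambda^\kappa b+u'\cdot\nabla b+v\cdot\nabla B
&=B'\cdot\nabla v+b\cdot\nabla u-\nabla\times\big((\nabla\times b)\times B'+J\times b\big).
\end{align*}

Suppose first that $\alpha<2$ or $r>\frac d2$. Then $r>0$, and for both solutions the products $u\cdot\nabla u$, $u\times B$ and $J\times B$ belong to $L^2L^2$. It follows that $\partial_tv\in L^2L^2$, $b\in L^2H^{\alpha'}$ and $\partial_tb\in L^2H^{-\alpha'}$, where $\alpha'=\max\{1,\alpha\}$. For $\alpha\ge1$ this uses the linear theory of $\partial_t+\Lambda^\kappa$, and for $\alpha<1$ it uses $r>1$. We may thus test the equations with $(v,b)$. The terms containing $u'$ or $B'$ cancel, and
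\begin{equation}\label{diff}
\frac12\frac d{dt}\|(v,b)\|_2^2+\|\Lambda^\alpha b\|_2^2\le C\|\nabla(u,B)\|_\infty\|(v,b)\|_2^2+|I|,
\end{equation}
where
$$
I=\int(J\times b)\cdot\nabla\times b=\la\nabla J,b\otimes b\ra .
$$
Note that $\|\nabla B\|_{L^1L^\infty}\lesssim M$, because $\rho>1+\frac d2$.

If $\alpha\ge1$, we use $|I|\lesssim\|\nabla B\|_\infty\|b\|_2\|b\|_{H^\alpha}$ and \eqref{L2Lip}. If $\alpha<1$, we split $B$ at frequency $2^n$. Since $r_c-2=\frac d2-2\alpha$, the product law \eqref{sob} gives
$$
|I|\le C2^{2n}M\|b\|_2^2+C\|(1-S_n)B\|_{H^{r_c}}\|b\|_{H^\alpha}^2 .
$$
As $\cN_1(T_0)<\infty$, we can choose $n$ so that the last coefficient is at most $\frac12$ on $[0,T_0]$. In both cases, Gronwall's inequality applied to \eqref{diff} yields
\begin{equation}\label{lip}
\sup_{t\le T_0}\|(v,b)(t)\|_Y\le C\|(v,b)(0)\|_Y
\end{equation}
with $Y=L^2\times L^2$. The constant depends on $M$ and, if $\alpha<1$, on $n$.

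For $\alpha\ge2$ the exponent $r$ may be negative, and we also prove \eqref{lip} with $Y=L^2\times H^{1-\alpha}$. Assume that $B'\in L^2H^\sigma$ for some $\sigma>1+\frac d2$. Then $h(t)=\|(u,u',B,B')\|_{W^{1,\infty}}$ is in $L^2(0,T_0)$. By \eqref{proj} and $1-\alpha\le-1$,
$$
\|\partial_tb+\Lambda^\kappa b\|_{H^{1-\alpha}}\lesssim h\,(\|v\|_2+\|b\|_{H^1}).
$$
Combining this with the $L^2$ estimate for $v$, we get
$$
\frac d{dt}\|(v,b)\|_Y^2+c\|b\|_{H^1}^2\le C(1+h)\|(v,b)\|_Y^2+Ch\|b\|_{H^1}\|(v,b)\|_Y .
$$
This gives \eqref{lip} with a constant depending on $\|h\|_{L^2}$. All the uniqueness assertions now follow.

\vskip .1in
\emph{Step 3: general data.} Take $Y=L^2\times L^2$ if $\alpha<2$ and $Y=L^2\times H^{1-\alpha}$ if $\alpha\ge2$, so that $X^{s,r}\subset Y$. Consider data in $\cU\cap H^\infty$ that converge in $X^{s,r}$ to a point of $\cU$, and let $(u^k,B^k)$ be their solutions. By the observation at the start of this section and \eqref{tame}, $\cN_{a'}(T_0)$ is bounded along the sequence for some unbounded weight $a'$. Consequently
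$$
\lim_{n\to\infty}\ \sup_k\ \sup_{t\le T_0}\|(1-S_n)(u^k,B^k)(t)\|_{H^s\times H^r}=0 .
$$
The constant in \eqref{lip} is therefore uniform along the sequence, and $S_n(u^k,B^k)$ is Cauchy in $C([0,T_0];X^{s,r})$ for each $n$. Hence $(u^k,B^k)$ converges in this space.

The convergence also holds in $L^2L^2$; when $r<0$ this follows by interpolation with \eqref{L2Lip}. So the limit is a solution, and $\cN_1(T_0)\le M$ by Fatou's lemma. By uniqueness, the limit does not depend on the approximating sequence. Finally, given any convergent sequence in $\cU$, approximate its $k$th term by a smooth datum so that both the data and the solutions differ by at most $1/k$. What we have just proved then gives the continuity of the solution map.
\end{proof}

\section{Nonexistence}\label{sec:non}

When $|s-r|>\gamma$, the existence of a solution forces a quadratic expression in the data to be smoother than it generically is.

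\begin{proof}[Proof of Theorem \ref{ill}(a)]
Let $q=\gamma+1=\max\{2,\kappa\}$, and let $(u,B)\in L^\infty([0,T];X^{s,r})$ be a solution. Since $H^r$ is an algebra,
\begin{equation}\label{order}
\Lambda^\kappa B+\cH(B)\in L^\infty H^{r-q}.
\end{equation}
In the next two paragraphs $j$ is large, and constants may depend on the solution.

Suppose that $r>s+\gamma$. Then $r-q>s-1$, so $\partial_tu$ and $\partial_tB$ lie in $L^\infty H^{s-1}$. Thus $u\times B$ is Lipschitz in time with values in the algebra $H^{s-1}$. Apply $\Delta_j$ to the equation for $B$ and average over $[0,\tau]$ with $\tau=2^{-qj}$. This gives
$$
\|\Delta_j\nabla\times(u_0\times B_0)\|_2\lesssim\tau^{-1}2^{-jr}+2^{j(q-r)}+\tau2^{j(2-s)}
\lesssim2^{j(q-r)}+2^{j(2-s-q)} .
$$
Both exponents are less than $1-s$. Hence $\nabla\times(u_0\times B_0)\in H^{s-1+\delta}$ for some $\delta>0$ depending only on $\alpha,s,r$.

Suppose that $s>r+\gamma$. Fix $0<\eta<\min\{r-\frac d2,1\}$ and $0<\delta_0<s-r-\gamma$. We have $\partial_tB\in L^\infty H^{r-q}$, so interpolation gives $\|B(t)-B_0\|_{H^{r-\eta}}\lesssim t^{\eta/q}$. The same bound holds for $B\otimes B-B_0\otimes B_0$. Averaging the equation for $u$ over $[0,\tau]$ with $\tau=2^{-j(q+\delta_0)}$, we find
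$$
\|\Delta_j\PP\nabla\cdot(B_0\otimes B_0)\|_2\lesssim2^{j(q+\delta_0-s)}+2^{j(1-s)}+2^{j(1-r-\delta_0\eta/q)} .
$$
All three exponents are less than $1-r$. Hence $\PP\nabla\cdot(B_0\otimes B_0)\in H^{r-1+\delta}$ for some $\delta>0$ depending only on $d,\alpha,s,r$.

Let $\sigma=\min\{s,r\}$. Let $\cQ(u_0,B_0)$ denote $\nabla\times(u_0\times B_0)$ in the first case and $\PP\nabla\cdot(B_0\otimes B_0)$ in the second. This quadratic map is continuous from $X^{s,r}$ to $H^{\sigma-1}$. We have shown that every datum admitting a solution belongs to one of the closed sets
$$
E_n=\{U\in X^{s,r}:\|\cQ(U)\|_{H^{\sigma-1+\delta}}\le n\},\qquad n=1,2,\dots.
$$
If some $E_n$ had an interior point $U$, then the bilinear map
$$
(U_1,U_2)\mapsto\cQ(U+U_1+U_2)-\cQ(U+U_1)-\cQ(U+U_2)+\cQ(U)
$$
would be bounded from $X^{s,r}\times X^{s,r}$ to $H^{\sigma-1+\delta}$.

To rule this out, take divergence-free $\Phi,\varphi\in C_c^\infty$ such that $\Phi=e_1$ on the unit ball and $\varphi\ne0$ is supported in that ball. Put $\varphi_\lambda(x)=\varphi(\lambda x)$ for $\lambda\ge1$, and $U_1=(0,\Phi)$. Let $U_2=(\varphi_\lambda,0)$ in the first case and $U_2=(0,\varphi_\lambda)$ in the second. In both cases the bilinear map takes the value $\partial_1\varphi_\lambda$, and
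$$
\|\partial_1\varphi_\lambda\|_{H^{\sigma-1+\delta}}\big/\|\varphi_\lambda\|_{H^\sigma}\sim\lambda^\delta\to\infty .
$$
Thus each $E_n$ is nowhere dense.
\end{proof}

\begin{rem}\label{noHall}
If the Hall term is deleted from \eqref{HMHD}, then \eqref{order} holds with $q=2\alpha$. The same proof gives generic nonexistence whenever $s>1+\frac d2$, $r>\frac d2$ and $|s-r|>2\alpha-1$. For $\frac12<\alpha<1$, the admissible pairs with $2\alpha-1<|s-r|\le1$ are therefore well-posed for Hall-MHD and ill-posed for MHD. They include all admissible pairs with $r=r_c$.
\end{rem}

\section{Norm inflation}\label{sec:infl}

Given $A>0$ and $\lambda\ge1$, write
$$
(u,B)(t,x)=A(\tilde u,\tilde B)(A\lambda^2t,\lambda x),\qquad \mu=\lambda^{\kappa-2}/A .
$$
Then \eqref{proj} becomes
\begin{equation}\label{resc}
\begin{aligned}
\partial_t\tilde u&=\lambda^{-1}\PP\nabla\cdot(\tilde B\otimes\tilde B-\tilde u\otimes\tilde u),\\
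\partial_t\tilde B+\cH(\tilde B)&=\lambda^{-1}\nabla\times(\tilde u\times\tilde B)-\mu\Lambda^\kappa\tilde B .
\end{aligned}
\end{equation}
The next lemma compares $\tilde B$ with an approximate solution of $\partial_tZ+\cH(Z)=0$.

\begin{lemma}\label{stab}
Let $Z\in C^1([0,t_*];H^\infty)$ be divergence-free, and let $F=\partial_tZ+\cH(Z)$. Every energy solution of \eqref{resc} on $[0,t_*]$ with data $(0,Z(0))$ satisfies
$$
\|\tilde u\|_2^2+\|\tilde B-Z\|_2^2\le
\exp\big(1+Ct_*\|\nabla^2Z\|_{L^\infty L^\infty}\big)\Big(t_*^2\|F\|_{L^\infty L^2}^2+C_Zt_*(\lambda^{-1}+\mu)\Big).
$$
Here $C$ is absolute, and $C_Z$ depends only on $\kappa$ and $\|Z\|_{L^\infty H^{\kappa+3}}$.
\end{lemma}

\begin{proof}
Let $E=\tilde B-Z$ and
$$
e(t)=\|Z(0)\|_2^2-2\la\tilde B,Z\ra+\|Z\|_2^2 .
$$
This function is Lipschitz and vanishes at $t=0$. By the energy inequality, $e\ge\|\tilde u\|_2^2+\|E\|_2^2$.

Let $\Gamma$ be the symmetric bilinear form with $\Gamma(f,f)=\int(f\otimes f):\nabla(\nabla\times Z)$, so that $\la\cH(f),Z\ra=-\Gamma(f,f)$. The identity $\la\cH(f),f\ra=0$ holds for all smooth divergence-free $f$. Evaluating it and differentiating it at $f=Z$, and using density, we obtain
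$$
\Gamma(Z,Z)=0,\qquad\la\cH(Z),E\ra=2\Gamma(Z,E).
$$
When tested with $Z$, the right side of the second equation in \eqref{resc} is at most $C_Z(\lambda^{-1}+\mu)$ in absolute value. Therefore
\begin{align*}
e'&=-2\la\partial_t\tilde B,Z\ra-2\la E,\partial_tZ\ra\\
&\le-2\Gamma(Z+E,Z+E)+4\Gamma(Z,E)-2\la E,F\ra+C_Z(\lambda^{-1}+\mu)\\
&=-2\Gamma(E,E)-2\la E,F\ra+C_Z(\lambda^{-1}+\mu)\\
&\le(C\|\nabla^2Z\|_\infty+t_*^{-1})e+t_*\|F\|_2^2+C_Z(\lambda^{-1}+\mu).
\end{align*}
Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}(b)]
The pairs to be considered fall into three cases:
\begin{enumerate}
\item[(I)] $r\le\frac d2$ and $s>2r+\kappa-1-\frac d2$;
\item[(II)] $\kappa>2$ and $(s,r)=(\frac d2+\kappa-1,\frac d2)$;
\item[(III)] $\kappa<2$ and $\frac d2<r<r_c$.
\end{enumerate}
Indeed, if $r>\frac d2$ and $|s-r|\le\gamma$, admissibility can fail only through (III). If $r\le\frac d2$ and (I) fails, then $\kappa>2$ and $0<s-r\le\gamma$, which leaves only (II).

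Fix $\ep\in(0,1)$. It suffices to find data with $\|B_0\|_{H^r}\le C\ep$, where $C$ is independent of $\ep$, for which the norm becomes arbitrarily large in an arbitrarily short time. Let $\cZ$ be the class of real divergence-free fields with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$. It is dense among the divergence-free fields of every $H^\sigma$.

\vskip .1in
\noindent\textbf{Case (I).} The example at the end of the proof of part (a) shows that $Z\mapsto\PP\nabla\cdot(Z\otimes Z)$ does not vanish identically on divergence-free fields. By density, there are time-independent $Z,\varphi\in\cZ$ with $\la\nabla\cdot(Z\otimes Z),\varphi\ra=1$. Take
$$
A=\ep\lambda^{\frac d2-r},\qquad B_0(x)=AZ(\lambda x),\qquad t_*=\frac c{1+\mu},\qquad T=\frac{t_*}{A\lambda^2},
$$
with $0<c\le1$. Then $\|B_0\|_{H^r}\lesssim\ep$, and $T\to0$ as $\lambda\to\infty$.

Lemma \ref{stab} gives $\|\tilde u\|_2^2+\|\tilde B-Z\|_2^2\lesssim c$ on $[0,t_*]$. If $c$ is small, depending on $Z$ and $\varphi$, the first equation in \eqref{resc} then implies $\la\tilde u(t_*),\varphi\ra\ge t_*/(2\lambda)$. Since $\varphi\in\dot H^{-s}$,
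$$
\|u(T)\|_{\dot H^s}\gtrsim A\lambda^{s-\frac d2-1}t_*
\gtrsim\min\big\{\ep\lambda^{s-r-1},\ \ep^2\lambda^{s-2r-\kappa+1+\frac d2}\big\}.
$$
Both exponents are positive, so the right side tends to infinity with $\lambda$.

\vskip .1in
\noindent\textbf{Case (II).} Let $\Phi^0\in\cZ$ have Fourier transform $\omega(|\xi|)(e_1-\xi_1\xi/|\xi|^2)$, where $0\le\omega\in C_c^\infty((1,2))$. By symmetry, we can normalize $\omega$ so that $\Phi^0(0)=e_1$. Given $\Xi>0$, the field
$$
\Phi(x)=\frac\Xi n\sum_{k=1}^n\Phi^0(2^kx)
$$
satisfies $\Phi(0)=\Xi e_1$ and $\|\Phi\|_{H^{d/2}}\lesssim\Xi n^{-1/2}$. Choose $n$ so that this norm is at most $\ep$. Fix $0\ne\varphi\in\cZ$ and set
$$
B_0(x)=\Phi(x)+\ep\varphi(\lambda x),\qquad T=\lambda^{-\kappa}.
$$
Then $\|B_0\|_{H^{d/2}}\lesssim\ep$. Suppose that, along a sequence $\lambda\to\infty$, there are solutions on $[0,T]$ whose $X^{s,r}$ norms stay below $M$. We show that $\ep\Xi\le C(M+1)$ with $C$ independent of $\Xi$. As $\Xi$ is arbitrary, this proves the claim.

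Fix $\eta\in(0,1)$ with $2+2\eta<\kappa$. By \eqref{sob}, the products $u\otimes u$, $u\otimes B$ and $B\otimes B$ are bounded in $H^{\frac d2-\eta}$. Duhamel's formula gives
$$
\|B(t)-e^{-t\Lambda^\kappa}B_0\|_{H^{\frac d2+\eta}}\le C_Mt^{1-\frac{2+2\eta}\kappa}.
$$
Also $\|u(t)\|_{H^{\frac d2-1-\eta}}\le C_Mt$, so $\sup_{t\le T}\|u(t)\|_\infty\to0$ by interpolation. Consequently, on $[0,1]\times\R^d$,
$$
(u,B)(\lambda^{-\kappa}t,y/\lambda)\to(0,\ \Xi e_1+\ep e^{-t\Lambda^\kappa}\varphi(y))
$$
pointwise and boundedly. Put $\psi=\partial_1\varphi$. The equation for $u$ gives
\begin{align*}
\lambda^{\kappa-1}\la u(T),\lambda^d\psi(\lambda\,\cdot)\ra
&=-\int_0^1\!\!\int(B\otimes B-u\otimes u)(\lambda^{-\kappa}t,y/\lambda):\nabla\psi(y)\,dy\,dt\\
&\to\ep\Xi\int_0^1\la e^{-t\Lambda^\kappa}\psi,\psi\ra\,dt+O(\ep^2).
\end{align*}
The last integral is a positive constant, and the $O(\ep^2)$ term does not depend on $\Xi$. The left side is at most $C\lambda^{\kappa-1+\frac d2-s}M=CM$. This is the required inequality.

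\vskip .1in
\noindent\textbf{Case (III).} Here $1<r<\frac52$. We construct an approximate solution $Z$ whose $\dot H^r$ norm grows by a large factor. It is a shear field plus a degenerating wave packet of the type introduced in \cite{JO}.

Write $y=x_2$, and choose $\psi_0\in C_c^\infty(\R)$ with $\psi_0(y)=y^2/2$ on $[0,1]$. Let $\phi,\psi$ be functions of $(t,x_1,y)$ supported in $0<y<1$. Put
$$
\mathcal A=(0,\phi,\psi_0+\psi),\qquad b=\partial_1\phi,\qquad w=(\partial_2\psi,-\partial_1\psi,b),
$$
so that $\nabla\times\mathcal A=\psi_0'e_1+w$. For any $x_3$-independent field of the form $f=(\partial_2P,-\partial_1P,f_3)$, one has
$$
\cH(f)=\nabla\times\big((f\cdot\nabla f_3)e_3\big)-(f\cdot\nabla\Delta P)e_3 .
$$
It follows that
\begin{equation}\label{resid}
\partial_t\nabla\times\mathcal A+\cH(\nabla\times\mathcal A)
=\nabla\times\big((\partial_t\psi+y\partial_1b)e_3\big)+(\partial_tb-y\partial_1\Delta\psi)e_3+\cH(w).
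\end{equation}

For $0<y<1$, define $z>0$ by $y=1/\cosh z$, and let $G$ satisfy $G'(y)=\sinh z$. Then $dz/dy=-1/(y^2G')$. Fix a real $0\ne g\in C_c^\infty((1,2))$ and set
$$
h(\tau,y)=(\sinh z)^{-1/2}g(z-\tau).
$$
These functions satisfy
\begin{equation}\label{eik}
y^2(1+G'^2)=1,\qquad 2\partial_\tau h=y^2(2G'\partial_yh+G''h),\qquad\int\frac{h^2}{y^2}\,dy=\int g^2 .
\end{equation}
We use three large parameters $\tau_0$, $m$ and $\lambda$, chosen in this order. Constants in $O(\cdot)$ may depend on $\tau_0$, and $o(\cdot)$ refers to $m\to\infty$. Constants in $\lesssim$ depend on none of the three parameters. For $0\le t\le t_*=\tau_0/m$, let
\begin{gather*}
\tau=mt,\qquad\Theta=m(x_1+\tau+G(y)),\qquad\Psi=e^{i\Theta}h(\tau,y),\\
\psi=m^{-r-1}\operatorname{Re}\Psi,\qquad\phi=m^{-r-2}y^{-1}\operatorname{Re}\partial_\tau\Psi .
\end{gather*}
The $y$-support stays in a compact subset of $(0,1)$ that depends only on $\tau_0$. We have $\partial_t\psi+y\partial_1b=0$. The first two identities in \eqref{eik} remove the terms of order $m^2$ and $m$ in the bracket below, so
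\begin{align*}
\partial_tb-y\partial_1\Delta\psi&=m^{-r}y^{-1}\operatorname{Re}\big[i(\partial_\tau^2-y^2\partial_y^2+m^2y^2)\Psi\big]\\
&=m^{-r}y^{-1}\operatorname{Re}\big[ie^{i\Theta}(\partial_\tau^2h-y^2\partial_y^2h)\big]=O(m^{-r}).
\end{align*}
Moreover $\nabla^kw=O(m^{k-r})$, and hence $\cH(w)=O(m^{2-2r})$.

We now localize in the remaining variables, namely $x_1$ if $d=2$ and $(x_1,x_3)$ if $d=3$. Let $\ell=m^8$ and $\nu=\ell^{(d-1)/2}$. Let $\zeta$ be a cutoff in these variables, equal to $1$ on $[-\ell,\ell]^{d-1}$ and supported in $[-\ell-1,\ell+1]^{d-1}$, with derivatives bounded independently of $\ell$. Define
$$
Z=\nabla\times(\zeta\mathcal A).
$$
The support of $Z$ has measure $\lesssim\nu^2$, and its part in the transition layer of $\zeta$ has measure $\lesssim\nu^2/\ell$. At $t=0$, the shear part of $Z$ has $H^3$ norm $\lesssim\nu$, and the oscillating part has $H^k$ norm $\lesssim m^{k-r}\nu$ for $k=0,3$. By interpolation,
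\begin{equation}\label{Z0}
\|Z(0)\|_{H^r}\lesssim\nu .
\end{equation}

On $[0,t_*]$ we have $Z,\nabla Z=O(1)$ and $\nabla^2Z,\partial_tZ=O(1+m^{2-r})$. Thus $F=\partial_tZ+\cH(Z)$ is $O(m)$ in the transition layer. On the rest of the support it is $O(m^{-r}+m^{2-2r})$, by \eqref{resid}. Since $1<r<\frac52$,
\begin{gather*}
t_*\|\nabla^2Z\|_{L^\infty L^\infty}=O(m^{-1}+m^{1-r})=o(1),\\
t_*\|F\|_{L^\infty L^2}=O\big(\nu(m^{-r-1}+m^{1-2r}+m^{-4})\big)=o(m^{-r}\nu).
\end{gather*}

Take $A=\ep\nu^{-1}\lambda^{\frac d2-r}$ and $B_0(x)=AZ(0,\lambda x)$. By \eqref{Z0}, $\|B_0\|_{H^r}\lesssim\ep$. As $\lambda\to\infty$,
$$
\mu=\ep^{-1}\nu\lambda^{r-r_c}\to0,\qquad T=t_*/(A\lambda^2)\to0 .
$$
Let $f$ and $f^*$ be the third components of $\tilde B(t_*)$ and $Z(t_*)$. If $\lambda$ is large enough in terms of $m$, Lemma \ref{stab} gives
\begin{equation}\label{close}
\|f-f^*\|_2=o(m^{-r}\nu).
\end{equation}
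Since $f^*=\partial_1(\zeta\phi)$,
\begin{gather*}
f^*=-m^{-r}\zeta\frac hy\cos\Theta+O(m^{-r-1}),\\
\partial_2f^*=m^{1-r}\zeta\frac hyG'\sin\Theta+O(m^{-r}),\qquad\partial_2^2f^*=O(m^{2-r}).
\end{gather*}
On the support of $h(\tau_0,\cdot)$ we have $G'\ge\sinh(1+\tau_0)\ge e^{\tau_0}$. Integrating first in $x_1$ and using the last identity in \eqref{eik}, we obtain, for large $m$,
$$
\|f^*\|_2\lesssim m^{-r}\nu,\qquad\|\partial_2f^*\|_2\gtrsim e^{\tau_0}m^{1-r}\nu .
$$

We may assume that $f\in H^r$, since otherwise there is nothing to prove. By \eqref{close}, $\|f\|_2\lesssim m^{-r}\nu$ and
$$
\la\partial_2f,\partial_2f^*\ra=\|\partial_2f^*\|_2^2-\la f-f^*,\partial_2^2f^*\ra\ge\tfrac12\|\partial_2f^*\|_2^2 .
$$
Hence $\|\nabla f\|_2\gtrsim e^{\tau_0}m^{1-r}\nu$, and interpolation gives
$$
\|f\|_{\dot H^r}\ge\|\nabla f\|_2^{\,r}\,\|f\|_2^{1-r}\gtrsim e^{r\tau_0}\nu .
$$
Undoing the scaling, $\|B(T)\|_{\dot H^r}\gtrsim\ep e^{r\tau_0}$. Since $\tau_0$ is arbitrary, the proof of Theorem \ref{ill} is complete.
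\end{proof}

\appendix
\section{Littlewood--Paley estimates}

This appendix records the weighted forms of some standard estimates; see \cite{BCD} for background. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\ge0$, let $S_j$ be the multiplier with symbol $\chi(2^{-j}\xi)$, and let $S_j=0$ for $j<0$. Set $\Delta_j=S_{j+1}-S_j$. The spectrum of $f_j$ lies in $|\xi|\le2^{j+2}$, and also in $|\xi|\ge2^j$ if $j\ge0$.

For $a\equiv1$, the first norm in \eqref{norms} is that of $B^\sigma_{2,2}=H^\sigma$ and the second is the Chemin--Lerner norm. We use Bernstein's inequalities and the classical product law
\begin{equation}\label{sob}
\|fg\|_{H^{2\sigma-d/2}}\lesssim\|f\|_{H^\sigma}\|g\|_{H^\sigma},\qquad0<\sigma<\tfrac d2 .
\end{equation}
Below, $T\le1$ and $a$ is a weight of ratio $L$. Constants depend only on $L$, $d$ and the exponents.

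\begin{lemma}\label{basic}
For $\sigma>0$ and $x_k\ge0$,
\begin{equation}\label{young}
\Big\|a_j2^{j\sigma}\sum_{k\ge j-3}x_k\Big\|_{\ell^2}\lesssim\|a_j2^{j\sigma}x_j\|_{\ell^2}.
\end{equation}
For $\sigma<\rho$ and $r\in\R$ there is $\delta>0$ such that
\begin{equation}\label{interp}
\|f\|_{1,\sigma}\lesssim T^\delta(\|f\|_{\infty,r}+\|f\|_{1,\rho}).
\end{equation}
Write $fg=\Pi(f,g)+\Pi'(g,f)$, where $\Pi(f,g)=\sum_kS_{k+1}f\,g_k$ and $\Pi'(f,g)=\sum_kS_kf\,g_k$. If $\sigma>0$, $\theta\ge0$ and $\frac1p=\frac1{p_1}+\frac1{p_2}\le1$, then
\begin{equation}\label{para}
\|\Pi(f,g)\|_{p,\sigma}+\|\Pi'(f,g)\|_{p,\sigma}\lesssim\Big(\sup_k2^{-k\theta}\|S_kf\|_{L^{p_1}L^\infty}\Big)\|g\|_{p_2,\sigma+\theta}.
\end{equation}
In particular,
\begin{equation}\label{prod}
\|fg\|_{p,\sigma}\lesssim\|f\|_{L^\infty L^\infty}\|g\|_{p,\sigma}+\|g\|_{L^pL^\infty}\|f\|_{\infty,\sigma}.
\end{equation}
\end{lemma}

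\begin{proof}
Since $a_j\le L^3a_k$ for $k\ge j-3$, \eqref{young} follows from Young's inequality. Estimate \eqref{interp} follows from $\|f\|_{1,r}\le T\|f\|_{\infty,r}$, combined with H\"older's inequality in $j$ when $r<\sigma<\rho$. The $k$th terms of $\Pi$ and $\Pi'$ have spectrum in $|\xi|\le2^{k+3}$, so only $k\ge j-3$ contribute to the $j$th block. Thus \eqref{para} follows from H\"older's inequality and \eqref{young}.
\end{proof}

\begin{lemma}\label{comm}
For any first order derivative $\partial$ and $j\ge-1$,
$$
\|\Delta_j(g\,\partial f)-S_{j-3}g\,\partial f_j\|_2\lesssim\sum_{k\ge j-3}\big(\|\nabla S_{k+6}g\|_\infty\|f_k\|_2+\|\nabla S_{k+6}f\|_\infty\|g_k\|_2\big).
$$
\end{lemma}

\begin{proof}
By the location of the spectra, the function on the left equals
$$
\sum_{|k-j|\le2}[\Delta_j,S_{j-3}g]\,\partial f_k+\sum_{k\ge j-3}\Delta_j(g_k\,\partial S_{k+6}f).
$$
By the mean value theorem, the commutator has norm $\lesssim2^{-j}\|\nabla S_{j-3}g\|_\infty$ on $L^2$. Moreover $S_{j-3}=S_{j-3}S_{k+6}$ for $k\ge j-3$. This bounds the first sum, and H\"older's inequality bounds the second.
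\end{proof}

\begin{lemma}
Suppose that, for all $j\ge-1$,
$$
\frac12\frac d{dt}\|w_j\|_2^2+\|\Lambda^\alpha w_j\|_2^2\le F_j(t)\|w_j\|_2 ,
$$
where $F=\sum_iF^i$ is a finite sum of nonnegative sequences. Then, for $\sigma\in\R$ and $0\le\beta_i\le\kappa$,
\begin{align}
\|w\|_{\infty,\sigma}+\|w\|_{1,\sigma+\kappa}&\lesssim\|w(0)\|_{H^\sigma_a}+\|F\|_{1,\sigma},\label{heat1}\\
\|w\|_{\infty,\sigma}&\lesssim\|w(0)\|_{H^\sigma_a}+\sum_iT^{\beta_i/\kappa}\|F^i\|_{\infty,\sigma-\kappa+\beta_i}.\label{heat2}
\end{align}
If $u$ and $V$ are divergence-free and $\partial_tV+\PP(u\cdot\nabla V)=f$, then for $s>0$,
\begin{equation}\label{transport}
\begin{aligned}
\|V\|_{\infty,s}\lesssim{}&\|V(0)\|_{H^s_a}+\|f\|_{1,s}\\
&+T\|\nabla u\|_{L^\infty L^\infty}\|V\|_{\infty,s}+T\|\nabla V\|_{L^\infty L^\infty}\|u\|_{\infty,s}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The differential inequality gives
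$$
\|w_j(t)\|_2\lesssim e^{-2^{j\kappa}t}\|w_j(0)\|_2+\int_0^te^{-2^{j\kappa}(t-t')}F_j(t')\,dt',
$$
where for $j=-1$ we use $T\le1$. The kernel is bounded by $1$, and its $L^1(0,T)$ norm is at most $T^{\beta/\kappa}2^{-j(\kappa-\beta)}$ for $0\le\beta\le\kappa$. This proves \eqref{heat1} and \eqref{heat2}.

For the last assertion, $\la S_{j-3}u\cdot\nabla V_j,V_j\ra=0$, so
$$
\frac d{dt}\|V_j\|_2\le\|f_j\|_2+\|\Delta_j(u\cdot\nabla V)-S_{j-3}u\cdot\nabla V_j\|_2 .
$$
Integrating in time and using Lemma \ref{comm} and \eqref{young} gives \eqref{transport}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, Kinetic formulation and global existence for the Hall-Magneto-hydrodynamics system, {\it Kinet. Relat. Models \bf 4} (2011), 901--918.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

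\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, {\it Invent. Math. \bf 201} (2015), 97--157.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, Well-posedness for Hall-magnetohydrodynamics, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \bf 31} (2014), 555--565.

\bibitem{CWW} D. Chae, R. Wan and J. Wu, Local well-posedness for the Hall-MHD equations with fractional magnetic diffusion, {\it J. Math. Fluid Mech. \bf 17} (2015), 627--638.

\bibitem{CW} D. Chae and J. Wolf, On partial regularity for the 3D nonstationary Hall magnetohydrodynamics equations on the plane, {\it SIAM J. Math. Anal. \bf 48} (2016), 443--469.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

\bibitem{CMO} D. C\'ordoba, L. Mart\'inez-Zoroa and W. O\.za\'nski, Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations, arXiv:2210.17458.

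\bibitem{Dai1} M. Dai, Local well-posedness of the Hall-MHD system in $H^s(\R^n)$ with $s>\frac n2$, arXiv:1709.02347.

\bibitem{Dai2} M. Dai, Local well-posedness for the Hall-MHD system in optimal Sobolev spaces, arXiv:1803.09556.

\bibitem{Dai3} M. Dai, Ill-posedness of $2\frac12$D electron MHD, arXiv:2411.00120.

\bibitem{DT} R. Danchin and J. Tan, On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces, arXiv:1911.03246.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions, arXiv:1902.02025.

\bibitem{KT} H. Koch and N. Tzvetkov, On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$, {\it Int. Math. Res. Not.} (2003), 1449--1464.

\bibitem{Luo} X. Luo, Illposedness of incompressible fluids in supercritical Sobolev spaces, arXiv:2404.07813.

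\bibitem{Wu} C. Wu, Existence, uniqueness, and smoothing for generalized EMHD, arXiv:2603.15986.

\bibitem{YZ} X. Yang and H. Zhu, Half strong ill-posedness of $2\frac12$D electron magnetohydrodynamics with fractional resistivity, arXiv:2603.20477.

\bibitem{Zhu} H. Zhu, Low regularity norm inflation of axisymmetric Hall magnetohydrodynamics in Sobolev space, arXiv:2608.06730.

\end{thebibliography}
\end{document}
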